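\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{ThA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\ev}{{\bar 0}}
\newcommand{\odd}{{\bar 1}}
\newcommand{\U}{\mathfrak U}
\newcommand{\HC}{\mathbf{HC}}
\newcommand{\CW}{\mathbf{CW}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The super Casselman--Wallach theorem]{A short proof of the Casselman--Wallach theorem for Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
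Alldridge proved that for a Lie supergroup with real reductive underlying group, Harish-Chandra supermodules have unique smooth Fr\'echet globalisations of moderate growth, and that globalisation is an equivalence of categories. We give a short proof in the same generality. The action map of the Lie superalgebra is a morphism of ordinary Harish-Chandra modules, so the classical Casselman--Wallach theorem extends it to the globalisation. No convolution algebras or analysis on supermanifolds are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G_0$ be a real reductive Lie group with maximal compact subgroup $K_0$. Passing to $K_0$-finite vectors turns representations of $G_0$ into algebraic objects. By the theorem of Casselman and Wallach \cite{casselman,wallach2}, reproved by Bernstein--Kr\"otz \cite{bk}, this passage can be reversed: Harish-Chandra modules, and the maps between them, extend uniquely to smooth Fr\'echet representations of moderate growth, or \emph{$SF$-representations}.

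For a Lie supergroup, one must also extend the odd operators, which generate no one-parameter groups. In the unitary case, Carmeli--Cassinelli--Toigo--Varadarajan \cite{cctv} do this by means of essential self-adjointness, and Carmeli--Fioresi--Varadarajan \cite{cfv} apply their method to unitary Harish-Chandra supermodules. The general case is due to Alldridge \cite{alldridge}, whose result has been used, for instance, to globalise the minimal representation of the orthosymplectic supergroup \cite{bf}. It reads as follows.

\begin{ThA}
Let $G$ be a Lie supergroup with Lie superalgebra $\g$. Suppose that the underlying Lie group $G_0$ is real reductive with finitely many components, and fix a maximal compact subgroup $K_0$. Then every Harish-Chandra $(\g,K_0)$-module admits an $SF$-globalisation, unique up to unique isomorphism.

Moreover, $E\longmapsto E^{(K_0)}$ is an additive equivalence from the category $\CW(G)$ of those $SF$-representations of $G$ whose $K_0$-finite vectors form a Harish-Chandra module to the category $\HC(\g,K_0)$ of Harish-Chandra $(\g,K_0)$-modules.
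\end{ThA}

The proof in \cite{alldridge}, the only one we know of, realises the globalisation as a quotient of a sum of copies of a convolution superalgebra of Schwartz--Berezin densities. It rests on a regularity theorem for invariant superdistributions, a formula for the invariant Berezin density, a super Dixmier--Malliavin theorem, and identities for matrix coefficients. The classical Casselman--Wallach theorem is then invoked to identify the quotient.

In this note, we derive Theorem A (Theorem \ref{Th:cw}) directly from the classical theorem. Let $V$ be a Harish-Chandra supermodule and $E$ its globalisation as a representation of $G_0$ alone. A single odd operator on $V$ is in general not an intertwiner, so the classical theorem does not apply to it. However, the whole action map
\[
  \g\otimes V\longrightarrow V:\quad x\otimes v\longmapsto xv
\]
\emph{is} an intertwiner of ordinary Harish-Chandra modules. It therefore extends to a continuous $G_0$-map $\g\otimes E\longrightarrow E$. This one step shows both that the odd operators are continuous and that they transform correctly under $G_0$. All remaining identities hold on $V$, and hence on $E$ by density.

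The only deep input is the classical theorem for the Lie group $G_0$ (Theorem \ref{Th:classical}). It is equally an input in \cite{alldridge}, and it is contained in the case $\g_\odd=0$ of Theorem A. Everything that concerns the odd part is proved below, and no result of \cite{alldridge} is assumed.

Several ingredients have precedents. The definitions, the statement of Lemma \ref{Lem:res}, and the density argument for uniqueness come from \cite{alldridge}. The plan of first globalising the even part and then extending the odd operators appears in the unitary setting in \cite{cfv}. Tensoring with finite-dimensional representations (Lemma \ref{Lem:tensor}) is a standard device, see \cite{kostant-tensor} and \cite[\S\,9]{bk}, and regarding a covariant family of operators as one intertwiner is the familiar idea of a tensor operator. Our contribution is to observe that these suffice for existence. We do not revisit the Gel'fand--Kazhdan criterion of \cite{alldridge}, for which the Schwartz algebra enters the very formulation.

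\section{Supergroup representations}

In this section, we fix notation and recall which representations are considered. All representations are complex, and $G$, $G_0$, $K_0$ are as in Theorem A. Real reductive groups are understood in the sense of \cite[2.1]{wallach1}.

\subsection{Supergroup pairs}

Representations of $G$ are defined in terms of its \emph{supergroup pair} $(\g,G_0)$; see \cite[Chapter 7]{ccf}. Complexifying $\g$ if necessary, which does not affect complex representations, we treat real and \emph{cs} Lie supergroups at once. Thus, $\g=\g_\ev\oplus\g_\odd$ is a finite-dimensional complex Lie superalgebra, and $\g_\ev$ is the complexification of the Lie algebra $\g_0$ of $G_0$. The group $G_0$ acts smoothly on $\g$ by automorphisms $\Ad(g)$, and the derivative of this action is the bracket $\g_0\times\g\longrightarrow\g$. Nothing further is assumed about $\g_\odd$.

\subsection{\texorpdfstring{$SF$}{SF}-representations}

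Growth on $G_0$ is measured by a maximal scale $s\geqslant1$, or equivalently by a norm on $G_0$; see \cite[2.1]{bk} and \cite[2.A.2]{wallach1}. Maximality means that every positive, locally bounded, submultiplicative function on $G_0$ is at most $Cs^N$ for some $C$ and $N$. In particular, every continuous finite-dimensional representation $\rho$ of $G_0$ satisfies an estimate
\begin{equation}\label{eq:fd}
  \|\rho(g)\|\leqslant Cs(g)^N,\quad g\in G_0.
\end{equation}

\begin{definition}[$SF$-representations of $G_0$]
A continuous representation $\pi_0$ of $G_0$ on a Fr\'echet space $E$ is an \emph{$SF$-representation} if all orbit maps are smooth, the operators $d\pi_0(y)$, $y\in\g_0$, are continuous, and for each continuous seminorm $p$ there are a continuous seminorm $q$ and an $N\geqslant0$ with
\begin{equation}\label{eq:growth}
  p(\pi_0(g)v)\leqslant s(g)^Nq(v),\quad g\in G_0,\ v\in E.
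\end{equation}
\end{definition}

By the Peter--Weyl theorem, the space $E^{(K_0)}$ of $K_0$-finite vectors is dense in $E$; see \cite[4.4.3]{warner}.

\begin{definition}[$SF$-representations of $G$]\label{Def:sf}
Let $E=E_\ev\oplus E_\odd$ be a direct sum of Fr\'echet spaces. An \emph{$SF$-representation of $G$} on $E$ consists of an $SF$-representation $\pi_0$ of $G_0$ by even operators and a graded representation $d\pi$ of $\g$ by continuous operators, such that $d\pi|_{\g_0}=d\pi_0$ and
\begin{equation}\label{eq:equiv}
  \pi_0(g)\,d\pi(x)=d\pi(\Ad(g)x)\,\pi_0(g),\quad g\in G_0,\ x\in\g.
\end{equation}
\emph{Morphisms} are the even continuous linear maps that intertwine $G_0$ and $\g$.
\end{definition}

\begin{remark}
This agrees with the definition in \cite{alldridge}, which asks in addition that $\g\times E\longrightarrow E$ be jointly continuous, and that $p(d\pi(u)\pi_0(g)v)\leqslant\|u\|s(g)^Nq(v)$ for $u$ in a certain finite-dimensional normed subspace $L\ni1$ of the enveloping algebra $\U(\g)$. The first condition is automatic because $\dim\g<\infty$. For the second, $w\longmapsto\sup_{u\in L,\,\|u\|\leqslant1}p(d\pi(u)w)$ is a continuous seminorm because $\dim L<\infty$, and we may apply \eqref{eq:growth} to it. Conversely, $u=1$ gives back \eqref{eq:growth}.
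\end{remark}

\section{Harish-Chandra supermodules}

In this section, we recall the classical theorem, establish two elementary lemmas, and deduce Theorem A.

\subsection{Definitions and basic facts}

\begin{definition}[Harish-Chandra supermodules]
A \emph{$(\g,K_0)$-module} is a graded $\g$-module $V$ with an even, locally finite representation of $K_0$, whose derivative is the restriction of the $\g$-action, such that $k(xv)=(\Ad(k)x)(kv)$ for $k\in K_0$, $x\in\g$, $v\in V$. It is \emph{Harish-Chandra} if it is finitely generated over $\U(\g)$ and has finite $K_0$-multiplicities. With the even $(\g,K_0)$-equivariant linear maps, these modules form the category $\HC(\g,K_0)$.
\end{definition}

Let $E$ be an $SF$-representation of $G$. If $W\subseteq E$ is finite-dimensional and $K_0$-stable, then so is the span of $d\pi(\g)W$, by \eqref{eq:equiv}. Hence, $E^{(K_0)}$ is a $(\g,K_0)$-module.

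\begin{definition}[Globalisations]
We write $\CW(G)$ for the category of $SF$-representations $E$ of $G$ with $E^{(K_0)}\in\HC(\g,K_0)$. An \emph{$SF$-globalisation} of $V\in\HC(\g,K_0)$ is an $SF$-representation $E$ of $G$ together with an isomorphism $V\longrightarrow E^{(K_0)}$ of $(\g,K_0)$-modules.
\end{definition}

The corresponding classical categories, in which \emph{no grading} is considered, are denoted by $\HC(\g_\ev,K_0)$ and $\CW(G_0)$. For the following theorem, see \cite{casselman} and \cite[Chapter 11, in particular 11.6.7--8]{wallach2}, and also \cite{bk} for linear groups.

\begin{theorem}[Casselman--Wallach]\label{Th:classical}
The following hold for the Lie group $G_0$.
\begin{enumerate}
\item\label{cl:obj} Every module in $\HC(\g_\ev,K_0)$ is isomorphic to $E^{(K_0)}$ for some $E\in\CW(G_0)$.
\item\label{cl:mor} For $E,F\in\CW(G_0)$, every $(\g_\ev,K_0)$-map $E^{(K_0)}\longrightarrow F^{(K_0)}$ extends to a continuous linear $G_0$-map $E\longrightarrow F$.
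\end{enumerate}
\end{theorem}

\begin{lemma}\label{Lem:res}
If $V\in\HC(\g,K_0)$, then $V$, $V_\ev$, and $V_\odd$ lie in $\HC(\g_\ev,K_0)$. In particular, any $E\in\CW(G)$ lies in $\CW(G_0)$.
\end{lemma}

\begin{proof}
Let $x_1,\dotsc,x_m$ be a basis of $\g_\odd$. By the Poincar\'e--Birkhoff--Witt theorem, the finitely many products $x_{i_1}\dotsm x_{i_r}$, $i_1<\dotsm<i_r$, generate $\U(\g)$ as a left $\U(\g_\ev)$-module. So $V$ is finitely generated over $\U(\g_\ev)$, and so are its direct summands $V_\ev$ and $V_\odd$. Their $K_0$-multiplicities are finite by assumption.
\end{proof}

\begin{lemma}\label{Lem:tensor}
Let $E\in\CW(G_0)$ and $V=E^{(K_0)}$, and let $(\rho,F)$ be a continuous finite-dimensional representation of $G_0$. Then $F\otimes E\in\CW(G_0)$, and its module of $K_0$-finite vectors is $F\otimes V$.
\end{lemma}

\begin{proof}
A basis $f_1,\dotsc,f_n$ of $F$ identifies $F\otimes E$ with the Fr\'echet space $E^n$, on which $g\in G_0$ acts by the matrix $(\rho_{ij}(g)\pi_0(g))$. The functions $\rho_{ij}$ are smooth and bounded as in \eqref{eq:fd}. Hence, the action is continuous, has smooth orbit maps, and satisfies \eqref{eq:growth}. Its derivative
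\begin{equation}\label{eq:leibniz}
  y(f\otimes v)=yf\otimes v+f\otimes yv,\quad y\in\g_\ev,
\end{equation}
is an action by continuous operators. Thus, $F\otimes E$ is an $SF$-representation.

The elements of $F\otimes V$ are $K_0$-finite. Conversely, let $w=\sum_if_i\otimes v_i$ be $K_0$-finite, and let $(f^i)$ be the dual basis. Then $v_i$ is the image of the $K_0$-finite vector $f^i\otimes w$ under the equivariant contraction $F^*\otimes F\otimes E\longrightarrow E$, so $v_i\in V$.

For any irreducible representation $\tau$ of $K_0$, the space
\[
  \Hom_{K_0}(\tau,F\otimes V)\cong\Hom_{K_0}(F^*\otimes\tau,V)
\]
is finite-dimensional. Finally, let $W$ be a finite-dimensional subspace generating $V$ over $\U(\g_\ev)$, and let $M=\U(\g_\ev)(F\otimes W)$. The subspace $\{v\in V\mid F\otimes v\subseteq M\}$ contains $W$, and it is $\g_\ev$-stable by \eqref{eq:leibniz}. It therefore equals $V$, so $F\otimes V=M$ is finitely generated.
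\end{proof}

\subsection{The globalisation theorem}

We can now state Theorem A in the form in which we prove it.

\begin{theorem}[Super Casselman--Wallach theorem]\label{Th:cw}
The following hold for the Lie supergroup $G$.
\begin{enumerate}
\item\label{cw:obj} Every $V\in\HC(\g,K_0)$ has an $SF$-globalisation.
\item\label{cw:mor} For $E,F\in\CW(G)$, every morphism $E^{(K_0)}\longrightarrow F^{(K_0)}$ in $\HC(\g,K_0)$ extends to exactly one morphism $E\longrightarrow F$ in $\CW(G)$.
\end{enumerate}
Consequently, $E\longmapsto E^{(K_0)}$ is an additive equivalence $\CW(G)\longrightarrow\HC(\g,K_0)$, and any two $SF$-globalisations of $V$ are related by a unique isomorphism that induces the identity on $V$.
\end{theorem}

The proof is given in Subsection \ref{sub:proof}. First, we note that the corollaries drawn in \cite{alldridge} also require no convolution algebras. For these only, we use two further classical facts \cite[Chapter 11]{wallach2}, stated in this form in \cite[\S\,1]{sun-zhu}: every morphism in $\CW(G_0)$ has closed image and is open onto it, and every object of $\CW(G_0)$ is the space of smooth vectors of a Hilbert representation.

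\begin{corollary}
The category $\CW(G)$ is Abelian. Each of its morphisms has closed image and is open onto that image.
\end{corollary}

\begin{proof}
By Lemma \ref{Lem:res} and because $\U(\g_\ev)$ is Noetherian, $\HC(\g,K_0)$ is Abelian. Hence, so is $\CW(G)$. By the same lemma, a morphism in $\CW(G)$ is also one in $\CW(G_0)$.
\end{proof}

\begin{corollary}
For each $E\in\CW(G)$, there is a continuous representation of $G$ on a Hilbert super-vector space $H$ with $H_\infty=E$.
\end{corollary}

\begin{proof}
Such a representation is by definition a continuous even representation of $G_0$ on $H$, with a $\g$-action as in Definition \ref{Def:sf} on the space $H_\infty$ of smooth vectors. So we may take $H=H_\ev\oplus H_\odd$, where $H_\ev$ and $H_\odd$ are Hilbert representations of $G_0$ whose spaces of smooth vectors are $E_\ev,E_\odd\in\CW(G_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{Th:cw}}\label{sub:proof}

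On any super-vector space, let $\eps$ denote the parity operator, equal to $1$ on the even part and to $-1$ on the odd part.

\begin{proof}[Proof of \eqref{cw:obj}]
By Lemma \ref{Lem:res} and Theorem \ref{Th:classical}\,\eqref{cl:obj}, the $(\g_\ev,K_0)$-modules $V_\ev$ and $V_\odd$ are the modules of $K_0$-finite vectors of some $E_\ev,E_\odd\in\CW(G_0)$. Let $\pi_0$ be the representation of $G_0$ on $E=E_\ev\oplus E_\odd$, so that $E^{(K_0)}=V$.

Regard $\g$ as a representation of $G_0$ via $\Ad$. By Lemma \ref{Lem:tensor}, $\g\otimes E$ lies in $\CW(G_0)$ and has $\g\otimes V$ as its module of $K_0$-finite vectors. The action map
\[
  a:\g\otimes V\longrightarrow V,\quad a(x\otimes v)=xv,
\]
is a $(\g_\ev,K_0)$-map, since for $y\in\g_\ev$ and $k\in K_0$, we have
\[
  [y,x]v+x(yv)=y(xv),\qquad(\Ad(k)x)(kv)=k(xv).
\]
By Theorem \ref{Th:classical}\,\eqref{cl:mor}, it extends to a continuous linear $G_0$-map $A:\g\otimes E\longrightarrow E$. Define
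\[
  d\pi(x)v=A(x\otimes v),\quad x\in\g,\ v\in E.
\]
Then $d\pi(x)$ is a continuous operator on $E$, depends linearly on $x$, and extends the given action of $x$ on $V$. The $G_0$-equivariance of $A$ is exactly Equation \eqref{eq:equiv}.

It remains to check, for homogeneous $x,x'\in\g$ and for $y\in\g_0$, that
\begin{align*}
  \eps\,d\pi(x)&=(-1)^{|x|}d\pi(x)\,\eps,\\
  d\pi([x,x'])&=d\pi(x)d\pi(x')-(-1)^{|x||x'|}d\pi(x')d\pi(x),\\
  d\pi(y)&=d\pi_0(y).
\end{align*}
In each line, both sides are continuous operators on $E$ that agree on the dense subspace $V$, so they are equal. Thus, $E$ is an $SF$-representation of $G$, and $E^{(K_0)}=V$ as $(\g,K_0)$-modules.
\end{proof}

\begin{proof}[Proof of \eqref{cw:mor} and conclusion]
Let $\phi:E^{(K_0)}\longrightarrow F^{(K_0)}$ be a morphism. By Lemma \ref{Lem:res} and Theorem \ref{Th:classical}\,\eqref{cl:mor}, it extends to a continuous linear $G_0$-map $\Phi:E\longrightarrow F$. The identities
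\[
  \Phi\,\eps=\eps\,\Phi,\qquad\Phi\,d\pi_E(x)=d\pi_F(x)\,\Phi,\quad x\in\g,
\]
hold on $E^{(K_0)}$, and hence on $E$ by density. So $\Phi$ is a morphism in $\CW(G)$, and by density again, it is the only one extending $\phi$.

The additive functor $E\longmapsto E^{(K_0)}$ is essentially surjective by \eqref{cw:obj} and fully faithful by \eqref{cw:mor}, so it is an equivalence. If $E$ and $F$ are $SF$-globalisations of $V$, then by \eqref{cw:mor}, the identity of $V$ extends uniquely to morphisms $E\longrightarrow F$ and $F\longrightarrow E$. Their composites extend the identity of $V$, so these morphisms are mutually inverse.
\end{proof}

\end{document}
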